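\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem*{teo*}{Main Theorem}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tv}{T_{\mathrm{var}}}

\begin{document}

\title[Monodromy of root lattice strata]{Moduli of elliptic surfaces: monodromy groups of root lattice strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The root lattice strata of the moduli space of elliptic $K3$ surfaces are open parts of arithmetic quotients. In this paper we investigate what remains of this for non-isotrivial elliptic surfaces over $\PP^1$ of arbitrary holomorphic Euler characteristic $\chi\geq2$. We show that the algebraic monodromy group of a stratum of dimension $d\neq 2$ is the full special orthogonal group of the variable cohomology. The main result is that the monodromy group is arithmetic as soon as $d\log d\geq170\chi$, whatever the singular fibres are. The proof rests on an identity between the boundary points of Hurwitz curves, which forces rational functions to degenerate.
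\end{abstract}

\maketitle

\section{Introduction}

The reducible fibres of a Jacobian elliptic surface $\calE\to\PP^1$ define a root lattice $R$, and the moduli space of such surfaces is stratified according to $R$. For $K3$ surfaces the strata were classified by Shimada \cite{Shi}. Hulek and L\"onne \cite{HL} compared them with the monodromy strata of Bogomolov, Petrov and Tschinkel \cite{BPT}. Their work uses two descriptions of a Shimada stratum. By means of the $j$-invariant it is a Hurwitz space, and by the Torelli theorem it is an open part of a quotient of a type IV domain by an arithmetic group.

The first description holds for every value of $\chi=\chi(\mathcal O_\calE)$, see \cite{Kl}, and gives strata of dimension $d=10\chi-2-\rank R$. Our starting point is the question of what replaces the second. The period map is almost never open for $\chi>2$ (Corollary \ref{cor:open}). One can nevertheless ask whether the fundamental group of a stratum still acts through an arithmetic group on the orthogonal complement $T\subset H^2(\calE,\QQ)$ of the trivial lattice. Let $\Tv\subset T$ be the orthogonal complement of the classes with finite orbit. Our main result (Theorems \ref{teo:dense} and \ref{teo:arith}) is

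\begin{teo*}
Consider a Shimada stratum of dimension $d>0$ of non-isotrivial Jacobian elliptic surfaces with $\chi\geq2$.
\begin{enumerate}
\item The space $\Tv$ contains $T^{1,1}$ after complexification. If $d\neq2$, the Zariski closure of the monodromy group has identity component $\SO(\Tv)$.
\item If $d\log d\geq170\chi$, the monodromy group on $\Tv$ has finite index in the integral orthogonal group.
\end{enumerate}
\end{teo*}

Thus, as $\chi$ grows, all strata have arithmetic monodromy, with the possible exception of those of dimension $O(\chi/\log\chi)$ in a moduli space of dimension $10\chi-2$. No classification of the strata is needed. The hypothesis in (2) can only be met when $\chi$ is large, and we do not decide whether an absolute lower bound on $d$ would suffice.

For the open stratum, arithmeticity comes from Ebeling's theory of vanishing lattices, see \cite{Eb} and L\"onne \cite{Lo}. That method needs Picard--Lefschetz reflections. A deep stratum does not come with an evident supply of these, since the collision of two fibres $I_a$ and $I_b$ with $a\neq b$ has trivial local monodromy on $T$. We use unipotent elements instead. They arise when the $j$-invariant breaks into many pieces over one value, and the main work is to prove that this happens in every stratum of large dimension (Theorem \ref{teo:split}). Classical arguments which produce such degenerations, as in \cite{GK}, use a number of simple branch points proportional to the degree.

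Two further ingredients are adapted from earlier work. The derivative of the period map was computed by Shepherd-Barron \cite{SB} for surfaces with nodal fibres. Our arithmeticity criterion is a variant without reflections of one by Venkataramana \cite{Ve}, and it depends on the theorem of Benoist and Miquel \cite{BM}.

The paper is organised as follows. In Section \ref{sec:strata} we recall the strata, and in Section \ref{sec:main} we formulate the results. Section \ref{sec:dense} determines the Zariski closure. Sections \ref{sec:deg} to \ref{sec:arith} contain the proof of arithmeticity. In Section \ref{sec:cor} we draw consequences for Mordell--Weil ranks and period maps.

\section{Elliptic surfaces and Shimada strata}\label{sec:strata}

Let $f\colon\calE\to\PP^1$ be a relatively minimal complex Jacobian elliptic surface with $\chi\geq2$ and non-constant $j$-invariant. Then $n=\deg j\leq12\chi$, and $\calE$ is determined by $j$ together with the position of its $*$-fibres. We refer to \cite{Mi} for the basic theory. The \emph{order} of a point is the local degree of $j$ there.

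\begin{dfn}
The \emph{moving points} of $\calE$ are the base points of the $I_0^*$-fibres and the critical points of $j$ outside $j^{-1}\{0,1728,\infty\}$. We call $\calE$ \emph{general} if
\begin{enumerate}
\item there are no fibres of type $II$, $III$ or $IV$,
\item all points over $0$ have order at most $3$, and all points over $1728$ have order at most $2$,
\item the moving points have pairwise distinct values in $\CC\setminus\{0,1728\}$, and each is either a point of order $2$ with a smooth fibre or a point of order $1$ with an $I_0^*$-fibre.
\end{enumerate}
A \emph{Shimada stratum} $\calU$ is a connected component of the space of Weierstra{\ss} data of general surfaces with a given configuration of singular fibres.
\end{dfn}

Modulo $\operatorname{GL}(2,\CC)$ these are dense open parts of the root lattice strata, compare \cite[Section 5]{HL}. By Riemann's existence theorem the values $v_x=j(x)$ at the moving points can be varied freely as long as they stay distinct, and they are local coordinates on the moduli. We call their number $d$ the \emph{dimension} of $\calU$. By \cite[Section 4]{Kl} we have $d=10\chi-2-\rank R$.

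Let $S\subset\PP^1$ be the set of critical values of $f$, let $\iota$ be the inclusion of its complement, and let $V=R^1f_*\QQ$ on this complement. Then
\[
T=H^1(\PP^1,\iota_*V)
\]
is the orthogonal complement of the trivial lattice \cite{CZ}. It has Hodge numbers $(\chi-1,d,\chi-1)$, and $T^{2,0}\cong H^0(\PP^1,\mathcal O(\chi-2))$. We write $Q$ for the intersection form and identify $\Lambda^2T$ with $\mathfrak{so}(T)$ by
\[
(a\wedge b)(c)=Q(b,c)a-Q(a,c)b .
\]
The spaces $T$ form a polarised integral variation of Hodge structure on $\calU$. Let $\Mon(\calU)$ be its monodromy group and $G$ the identity component of the Zariski closure. We put
\[
T_0=T^G,\qquad \Tv=T_0^\perp .
\]

\section{The main results}\label{sec:main}

\begin{teo}\label{teo:dense}
Let $\calU$ be a Shimada stratum of dimension $d>0$. Then $T_0^{1,1}=0$. Moreover $G=\SO(\Tv)$, except possibly when $d=2$ and $j$ factors through a double cover ramified at the two moving points.
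\end{teo}

\begin{teo}\label{teo:arith}
The image of $\Mon(\calU)$ has finite index in the orthogonal group of $\Tv\cap H^2(\calE,\ZZ)$ in each of the following cases:
\begin{enumerate}
\item $d\log d\geq170\chi$,
\item $d^{1+1/W}\geq170\chi$ for some $W\geq3$ which bounds the pole orders of $j$,
\item there are at least seven fibres of type $I_0^*$.
\end{enumerate}
\end{teo}

The proof of Theorem \ref{teo:arith} has three steps.
\begin{itemize}
\item In Section \ref{sec:deg} we move the critical values of $j$ until some component of the pre-image of a disc around $\infty$ has nine boundary circles.
\item In Section \ref{sec:unip} we show that braiding these circles gives unipotent elements whose logarithms span $\Lambda^2I$, for a totally isotropic subspace $I$ of dimension $3$.
\item In Section \ref{sec:arith} we prove that a Zariski dense group with such elements is arithmetic.
\end{itemize}

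\section{The algebraic monodromy group}\label{sec:dense}

For a moving point $x$ let $\nabla_x$ be the Gau{\ss}--Manin derivative with respect to $v_x$. Let $\theta_x\in\mathfrak{so}(T_\CC)$ be its component of type $(-1,1)$.

We first describe $\nabla_x$ on holomorphic $2$-forms. If only $v=v_x$ varies, the family is locally trivial over the $j$-line away from the fibre over $x$. So $\partial/\partial v$ has a canonical lift there which preserves $j$. If $\omega$ is a family of holomorphic $2$-forms, then the Lie derivative $\calL_x\omega$ along this lift represents $\nabla_x\omega$. It is holomorphic away from the fibre over $x$.

Near $x$ write $j=v+z^2$, passing to a local double cover if the fibre is of type $I_0^*$. Let $e(j)$ be a local generator of the Hodge bundle on the $j$-line. Then $\omega=\varphi(z,v)\,dz\otimes e(j)$, where $\varphi$ is holomorphic, and even in $z$ in the $I_0^*$ case. We write $\omega(x)=\varphi(0,v)$. The lift is $\partial_v-(2z)^{-1}\partial_z$, so that
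\begin{equation}\label{eq:lie}
\calL_x\omega=\Big(\frac{\omega(x)}{2z^2}+\text{holomorphic}\Big)dz\otimes e(j).
\end{equation}

\begin{lem}[cf.\ \cite{SB}]\label{lem:ivhs}
There is an orthogonal basis $(\eta_x)$ of $T^{1,1}$ with $\theta_x\omega=\omega(x)\eta_x$ for all $\omega\in T^{2,0}$. The endomorphism $\theta_x$ has one Jordan block of size $3$, and all its other blocks have size $1$.
\end{lem}

\begin{proof}
If $\omega(x)=0$, then $\calL_x\omega$ is holomorphic. As $\chi\geq2$, some $\omega$ has $\omega(x)\neq0$, and this defines $\eta_x$. Up to a scalar it is represented by a form $\alpha_x=(z^{-2}+\text{holomorphic})\,dz\otimes e(j)$. Since $e(j)=e_0+z^2e_1+\dots$ in a flat frame, $\alpha_x$ is of the second kind.

Up to non-zero constants, $Q(\eta_x,\eta_y)$ is the sum of the residues of $\langle\int\alpha_x,\alpha_y\rangle$ at $x$ and $y$, where $\langle\ ,\ \rangle$ is the symplectic form on $V$. For $x\neq y$ the residue at $x$ vanishes because $\langle e_0,e(j)\rangle=O(z^2)$, and the one at $y$ vanishes by symmetry. For $x=y$ the residue is $-2\langle e_0,e_1\rangle$. This is non-zero, since the period map of the $j$-line is unramified at $v$. So the $d$ classes $\eta_x$ form an orthogonal basis.

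Finally $\theta_x=\eta_x\wedge a_x$, where $0\neq a_x\in T^{0,2}$ represents $\omega\mapsto\omega(x)$. As $a_x$ is isotropic and orthogonal to $\eta_x$, the Jordan type is as claimed.
\end{proof}

The square of the Hodge bundle is algebraically trivial on $\CC\setminus\{0,1728\}$, so we may assume that $e(j)^2$ is a global generator there. If we write $\omega=\psi\,dj\otimes e(j)$, then $u_\omega=\psi^2$ is a rational function on the base of $\calE$. Near a moving point $\psi=\varphi/2z$.

\begin{lem}\label{lem:flat}
Let $\omega\neq0$ be a family of holomorphic $2$-forms with $\nabla_x\omega=0$. Then $\calL_x\omega=0$, the point $x$ is a critical point of $j$, and near $x$ the function $\psi$ is holomorphic and even in $z$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:ivhs} we have $\omega(x)=0$. So $\psi$ is holomorphic, and $\calL_x\omega$ is a holomorphic form with zero class, hence zero. Thus $\psi$ is constant on the curves $v+z^2=\text{const}$, and so it is even in $z$. In the $I_0^*$ case $\psi$ is also odd, which contradicts $\omega\neq0$.
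\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:dense}]
The group $G$ is semisimple, and by the theorem of the fixed part its invariant tensors form constant Hodge structures \cite{De}, \cite{Sch}. Its Lie algebra $\mathfrak g$ is the annihilator of these tensors. Hence $\mathfrak g$ is a Hodge substructure of $\mathfrak{so}(T)$, and $\theta_x\in\mathfrak g_\CC$. In particular $T_0$ is orthogonal to all $\eta_x$, so $T_0^{1,1}=0$.

Decompose $T_\CC$ into irreducible $\mathfrak g_\CC$-modules. In view of its Jordan type, $\theta_x$ acts non-trivially on exactly one summand $T_x$. This summand is therefore a whole isotypic component, and so it is compatible with the Hodge decomposition. It contains $a_x$ and $\eta_x$, and it is non-degenerate since $Q(\eta_x,\eta_x)\neq0$.

We claim that the image $\mathfrak h$ of $\mathfrak g_\CC$ is all of $\mathfrak{so}(T_x)$. This is a case of a result of Kostant, see \cite[Chapter 1]{Ka}. By Jacobson--Morozov, $\mathfrak h$ contains a semisimple element with eigenvalues $2,-2,0,\dots,0$. Let $p,p'$ be eigenvectors for $\pm2$ and let $N$ be its kernel. The line $\CC p$ is preserved by the elements of $\mathfrak h$ of non-negative weight. By irreducibility $N=\mathfrak h_{-2}\,p$, which means $\mathfrak h_{-2}=p'\wedge N$. Similarly $\mathfrak h_2=p\wedge N$, and these two spaces generate $\mathfrak{so}(T_x)$.

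Suppose that $T_x\neq T_y$. Choose $\omega\in T_y^{2,0}$ with $\omega(y)\neq0$. As $\theta_x$ vanishes on $T_y$, we can extend $\omega$ to a family with $\nabla_x\omega=0$. By Lemma \ref{lem:flat} the point $x$ is critical, and by symmetry so is $y$. Every other $T_{y'}$ differs from $T_x$ or from $T_y$, so all moving points are critical. Let $\pi$ be the map of curves given by the subfield $\CC(j,u_\omega)$. By Lemma \ref{lem:flat} it is ramified at $x$. The only pole of $u_\omega$ in $j^{-1}(j(y))$ is $y$, so $\pi$ is totally ramified at $y$. Hence $\deg\pi=2$. A third moving point would have the same value as its conjugate under $\pi$, which would be another critical point. So $d=2$ and we are in the exceptional case.

In all other cases the $T_x$ are equal to one space $T'$, and $T'\supset T^{1,1}$. The $(2,0)$-part of $T'^\perp$ is flat, and by Lemma \ref{lem:flat} its flat sections $\omega$ satisfy $\calL_x\omega=0$ for all $x$. Fix a general value $j_0$. Along a loop in $\calU$ whose moving values avoid $j_0$, the germ of $u_\omega$ on a given sheet over $j_0$ does not change. This germ and the sheet determine $\omega$ up to sign, so the orbit of $\omega$ is finite. Hence $G$ acts trivially on this part and on its dual, the $(0,2)$-part. Thus $T'=\Tv\otimes\CC$ and $G=\SO(\Tv)$.
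\end{proof}

\section{Degenerations of the $j$-invariant}\label{sec:deg}

\subsection*{The boundary of a Hurwitz curve}

Let $g\colon\PP^1\to\PP^1$ have degree $m$. Let $x$ be a simple critical point which is the only critical point over $v=g(x)$. Let $F\not\ni v$ be a finite set containing all other critical values. We call the points of $g^{-1}(F)$ \emph{vertices}.

Move $v$ along a path in $\PP^1\setminus F$ into a point $w\in F$. The monodromy at $w$ is then multiplied by a transposition. Either this joins two cycles, and we say that two vertices \emph{merge}, or it cuts one cycle in two, and we say that $g$ \emph{splits} at the corresponding vertex. In the second case the Riemann--Hurwitz formula shows that the cover falls into two rational functions.

We fix a vertex $y$ of order $K$, and we assume that all other points over $v_0=g(y)$ have order $1$. Consider a split at a vertex $p\neq y$ of order $a$. We denote by $\mu m$ the degree of the part which does not contain $y$, and by $\vartheta a$ the order of the piece of $p$ on this part. Thus $0<\mu<1$ and $1/a\leq\vartheta<1$.

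\begin{pro}\label{pro:identity}
The following holds:
\begin{enumerate}
\item Some path leads to a merge involving $y$ or to a split at $y$.
\item If no path leads to a split at $y$, then some path leads to a split with
\[
\mu\geq\frac{1+\vartheta}{K+2}.
\]
\end{enumerate}
\end{pro}

\begin{proof}
We may assume that no path leads to a split at $y$, and that $F$ contains a regular value $w_0\neq v_0$. Varying $v$ gives a connected Hurwitz curve. After a finite base change we obtain a family $\Sigma\to H$ of admissible covers \cite{HM} over a smooth complete curve, in which $x$ and the vertices define disjoint sections. Let $X,Y$ be the sections given by $x,y$, and let $\delta$ be the degree of $v\colon H\to\PP^1$. The maps $g$ define a morphism $\Sigma\to\PP^1$, and we denote the class of its fibres by $L$. Then
\[
L^2=L\cdot Y=X\cdot Y=0,\qquad L\cdot X=\delta .
\]

Let $h\in H$ be a point where $v$ takes a value $w\in F$ with multiplicity $\ell$. The fibre $\Sigma_h$ has one component dominating $\PP^1$ in the case of a merge, and two in the case of a split. The other components are contracted to $w$. One of them carries $x$ and the vertices involved, and each of the rest carries one other vertex over $w$. A node at which the cover has order $a$ has local equation $\xi\zeta=s^{\ell/a}$, and we call $\ell/a$ its thickness.

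The fibres of $\Sigma\to H$ are trees of rational curves. So a $\QQ$-divisor of degree $0$ on the fibres is numerically vertical, and for two such divisors
\begin{equation}\label{eq:tree}
D\cdot D'=-\sum_\nu t_\nu\,d_\nu(D)\,d_\nu(D').
\end{equation}
Here $\nu$ runs over the nodes of the fibres, $t_\nu$ is the thickness, and $d_\nu$ is the degree on a chosen side of $\nu$. We apply this to $D_X=X-L/m$ and $D_Y=Y-L/m$. The pull-back of $v_0$ contains $Y$ with multiplicity $K$, and the components contracted to $v_0$ with multiplicity $\ell$. So $L\cdot Y=0$ gives $KY^2=-\delta$, and hence
\[
D_Y^2=-\delta/K,\qquad D_X\cdot D_Y=-\delta/m .
\]

Let $M=\sum\ell/(K+1)$, summed over the merges involving $y$. At a split let $c$ be the sum of the thicknesses of the two nodes on the component carrying $x$. The node on the side of $y$ has thickness $\vartheta c$ and the other has thickness $(1-\vartheta)c$.

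A point $h$ over $v_0$ contributes $\ell/(K+1)$ to $-D_Y^2$ if $y$ merges, and $\ell/K$ otherwise. A split contributes $c\mu^2$, and all other points contribute nothing. Since the numbers $\ell$ over $v_0$ add up to $\delta$, we obtain
\begin{equation}\label{eq:one}
M=K\sum c\mu^2 ,
\end{equation}
where from now on all sums run over the splits. Only the merges involving $y$ and the splits contribute to $D_X\cdot D_Y$, and they give
\begin{equation}\label{eq:two}
\delta/m=M+\sum c\big((1-\vartheta)\mu^2-\vartheta\mu(1-\mu)\big)=M+\sum c\mu(\mu-\vartheta).
\end{equation}
Now apply \eqref{eq:one} to each of the $m$ vertices over $w_0$ in place of $y$, and add. Every point $h$ over $w_0$ merges two of them, so the left hand sides add up to $\delta$. A split contributes $c\,m\big((1-\mu)\mu^2+\mu(1-\mu)^2\big)$ on the right. Thus
\begin{equation}\label{eq:three}
\delta/m=\sum c\mu(1-\mu).
\end{equation}

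By \eqref{eq:three} there are splits, so $M>0$ by \eqref{eq:one}. This proves (1). Eliminating $M$ and $\delta$ from the three equations gives
\[
\sum c\mu\,\big((K+2)\mu-1-\vartheta\big)=0 ,
\]
and this proves (2).
\end{proof}

\subsection*{Many splits over one value}

Let $j\colon\PP^1\to\PP^1$ have degree $n$ and order at most $3$ over $0$ and $1728$. Assume that outside $\{0,1728,\infty\}$ it has $b$ critical values, each belonging to a single simple critical point. A \emph{deformation} of $j$ is obtained by moving these values in $\CC\setminus\{0,1728\}$, keeping them distinct.

\begin{dfn}
We say that $j$ \emph{has nine necks} if there is a closed topological disc $\Delta$ around $\infty$, not containing $0$ or $1728$ and without critical values on its boundary, such that some component of $j^{-1}(\Delta)$ has at least nine boundary circles.
\end{dfn}

\begin{teo}\label{teo:split}
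If no deformation of $j$ has nine necks, then
\[
(b+2)\log(b+2)\leq14n .
\]
If moreover $W\geq3$ bounds the pole orders of $j$, then $(b+2)^{1+1/W}\leq13n$.
\end{teo}

The idea is to collect all moving critical points at one point $y$ and then to release them one at a time. Each of them cuts off a part of the cover. Because of the term $\vartheta$ in Proposition \ref{pro:identity}, the degree decreases faster than the order of $y$, and this cannot continue for long.

\begin{proof}
Fix a regular value $v_0$ and small disjoint discs $\Delta_w$ around $w=0,1728,\infty,v_0$. We shall push critical values into these discs. By assumption no component over $\Delta_\infty$ will ever have nine boundary circles. The same holds over $\Delta_{v_0}$. Indeed, each complementary disc of such a component contains a zero of $j$. So joining $\Delta_{v_0}$ to $\Delta_\infty$ by a thin band would give nine necks.

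\emph{States.} A state consists of a deformation of $j$, a component $Z$ of the pre-image of the complement of the four discs, and a distinguished boundary circle of $Z$ over $\partial\Delta_{v_0}$. We require the other boundary circles of $Z$ over $\partial\Delta_{v_0}$ to have degree $1$. Capping the boundary circles by cyclic covers of the $\Delta_w$ gives a rational function $g$, whose degree we call $m$. The centres of the caps are vertices, and we call the distinguished one $y$. For such a vertex $p$ over $w$, let $P(p)$ be the component of $j^{-1}(\Delta_w)$ adjacent to its circle. The critical points in $Z$ are called \emph{free}. We put
\[
k=\operatorname{ord}(y)+\#\{\text{free points}\},\qquad q=\frac m{k+1},\qquad
\sigma=3m+\sum_{g(p)=\infty}\operatorname{ord}(p)\,s(p),
\]
where $s(p)\in[0,7]$ is $8$ minus the number of boundary circles of $P(p)$. Thus $3m\leq\sigma\leq10m$. We begin with $m=n$, $k=b+1$ and $\sigma=10n$.

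Pushing the value of a free point into $\Delta_w$ realises a merge or a split of $g$. A split at $p$ cuts $Z$ in two and adds one boundary circle to $P(p)$. A merge does not decrease the number of boundary circles.

\emph{Moves.} If there is a free point, we apply Proposition \ref{pro:identity}(1), with the values of the other free points included in $F$. A merge involving $y$ leaves $m,k,\sigma$ unchanged. The alternative is a split at $y$.

Suppose that there is no free point and that $k\geq2$. The cover $P(y)\to\Delta_{v_0}$ is described by a transitive factorisation of its boundary permutation into transpositions. Any two such factorisations of the same length are Hurwitz equivalent \cite{Klu}. So we may assume that the last transposition removes one letter from the cycle of $y$, and that this letter does not occur in the other transpositions. We pull the corresponding critical value out of $\Delta_{v_0}$. Now $y$ has order $K=k-1$ and there is one free point, while $m$, $\sigma$ and the number of boundary circles of $P(y)$ are unchanged. We then apply Proposition \ref{pro:identity}(2).

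Thus, as long as $k\geq2$, we arrive at one of the following two steps.
\begin{itemize}
\item[(A)] A split at $y$. It produces two states, and each of $m$, $k+1$ and $\sigma$ is the sum of its values for these two. We may continue with either. This step occurs at most seven times.
\item[(B)] A split at a vertex $p\neq y$ with $\mu\geq(1+\vartheta)/(k+1)$. We continue with the part containing $y$. Its invariants satisfy
\begin{equation}\label{eq:B}
k'=k-1,\qquad q'\leq q\,(1-\vartheta/k),\qquad \sigma'\leq\sigma-1/\vartheta .
\end{equation}
\end{itemize}
To see the last inequality, recall that $1/\vartheta\leq\operatorname{ord}(p)$. If $p$ lies over $\infty$, then $s(p)$ drops by one, so $\sigma$ drops by at least $\operatorname{ord}(p)$. Otherwise $\operatorname{ord}(p)\leq3$, and $3m$ drops by at least $3$. The process ends with $k=1$.

\emph{The estimates.} Consider
\[
\Psi=10q+\log\sigma-2\log(k+1).
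\]
In step (B) the quantity $10q+\log\sigma$ decreases, by \eqref{eq:B} and $\sigma\leq10q(k+1)$, by at least
\[
\frac{10q\vartheta}{k}+\frac1{10q\vartheta(k+1)}\ \geq\ \frac2{\sqrt{k(k+1)}}\ \geq\ 2\log\frac{k+1}k .
\]
So $\Psi$ does not increase. In step (A) put $\lambda_i=(k_i+1)/(k+1)$ for $i=1,2$. Then $\sum\lambda_iq_i=q$, and the concavity of the logarithm gives
\[
\sum\lambda_i\Psi_i\leq\Psi-\sum\lambda_i\log\lambda_i\leq\Psi+\log2 .
\]
We continue with the state for which $\Psi_i$ is smaller. At the end $\Psi\geq5+\log(3/4)$. The initial value $q_0=n/(b+2)$ is at least $1/2$ by Riemann--Hurwitz. Hence
\[
\log(b+2)\leq10q_0+\log(10q_0)+7\log2-5+\log\tfrac43\leq11q_0+\tfrac32\leq14q_0 .
\]

For the second claim we run the process with the quantity $m/(k+1)^{1+1/W}$ instead. As $\vartheta\geq1/W$, it does not increase in step (B). In step (A) it is multiplied by at most $2^{1/W}$ for one of the two states. At the end it is at least $2^{-1-1/W}$. So $(b+2)^{1+1/W}\leq2^{1+8/W}n\leq13n$.
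\end{proof}

\section{Unipotent elements}\label{sec:unip}

Let $\Gamma$ be a group of isometries of $T$. We say that a nilpotent element $N\in\Lambda^2T$ is \emph{attained} in $\Gamma$ if $\exp(rN)\in\Gamma$ for some integer $r>0$. Rational linear combinations of commuting attained elements are again attained.

\begin{pro}\label{pro:unip}
Suppose that some surface in $\calU$ has a $j$-invariant with nine necks, or has at least seven fibres of type $I_0^*$. Then there is a totally isotropic subspace $I\subset\Tv$ of dimension $3$ such that all elements of $\Lambda^2I$ are attained in $\Mon(\calU)$.
\end{pro}

\begin{proof}
We first construct a disc $D\subset\PP^1$ containing disjoint discs $D_1,\dots,D_4$, such that $P_0=D\setminus\bigcup D_i$ does not meet $S$ and the following holds.
\begin{itemize}
\item[(a)] In a suitable basis $u,u'$ of $V$, the monodromy of a standard loop $g_i$ around $D_i$ in $P_0$ is $\left(\begin{smallmatrix}1&k_i\\0&1\end{smallmatrix}\right)$, and $k_4\neq0$.
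\item[(b)] The local system $V$ has no non-zero invariants outside $D$, nor on any of $D_1,D_2,D_3$. Either the same holds on $D_4$, or $k_1=k_2=k_3=0$.
\item[(c)] Every Dehn twist in $P_0$ has a positive power which is induced by a loop in $\calU$, up to twists about fixed disjoint curves outside $P_0$. Over a fixed base point outside $D$ the loop acts on $V$ by $\pm1$.
\end{itemize}

Suppose that $P$ is a component of $j^{-1}(\Delta)$ with complementary discs $B_1,\dots,B_r$, where $r\geq9$. We move the values of the $I_0^*$-fibres out of $\Delta$. On $P$ the monodromy consists of matrices $\pm\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$. Each $B_i$ contains a finite branched cover of $\PP^1\setminus\Delta$, so its monodromy has finite index in $\operatorname{SL}(2,\ZZ)$. From $B_1,\dots,B_8$ we can form four disjoint groups of one or two discs, each with total sign $+$. Let the $D_i$ enclose these groups, and choose $D$ so that $P_0\subset P\setminus S$ and $B_9$ lies outside $D$. Then (a) and (b) hold.

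For (c), identify $\Delta$ with $\{|J|\geq1\}$ and cap the boundary of $P$. This turns $j|_P$ into a rational function
\[
J(t)=\lambda\prod_i(t-t_i)^{a_i}\prod_l(t-s_l)^{-n_l},
\]
where the $t_i$ are the centres of the caps. A Dehn twist in $P_0$ is induced by a loop of configurations $(t_i,s_l)$. After increasing $|\lambda|$, all non-zero critical values stay in $\{|J|>1\}$ along this loop. After a small perturbation the finite ones stay simple and distinct. A power of the loop induces the identity on $\partial P$, so we can glue in the fixed maps $j|_{B_i}$ and obtain a loop in $\calU$. The kernel of capping on mapping class groups is generated by the twists about the $\partial B_i$. This proves (c), with the base point in $B_9$.

If there are seven $I_0^*$-fibres, let $D$ be a small disc around a pole $s$ of $j$. Move two of these fibres into each of $D_1,D_2,D_3$. Let $D_4$ contain $s$, and also the seventh $I_0^*$-fibre if the fibre over $s$ is a $*$-fibre. Then (a) and (b) hold with $k_1=k_2=k_3=0$. Property (c) holds because the $I_0^*$-fibres can be moved freely in $D\setminus\{s\}$.

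We now regard $T$ as a subspace of $H^1(\pi_1(\PP^1\setminus S),V)$. Let $\Pi_i$ be the fundamental group of $D_i\setminus S$, attached along the same path as $g_i$. Since $g_i$ fixes $u$, there is a cocycle which equals $\gamma\mapsto u-\gamma u$ on $\Pi_i$ and vanishes on all loops outside $D_i$. Its class $e_i\in T$ is Poincar\'e dual to the torus swept out by $u$ over $\partial D_i$. Thus, if a cocycle $c$ has $c(g_i)=\alpha_iu+\beta_iu'$, then $Q(c,e_i)=\pm\beta_i$, with a sign independent of $i$. In particular the $e_i$ span a totally isotropic subspace. We put
\[
I=\Big\{\sum x_ie_i\ \Big|\ \sum k_ix_i=0\Big\}.
\]
Suppose that such a combination of cocycles is the coboundary of a vector. This vector is invariant outside $D$, hence zero. Then $x_iu$ is invariant under $\Pi_i$, and (a) and (b) show that all $x_i$ vanish. So $\dim I=3$.

Let $A$ and $A'$ be the standard Dehn twists about $D_1\cup D_2$ and $D_2\cup D_3$. By (c) the commutator $[A^N,A'^N]$ is induced by a loop in $\calU$ for some $N>0$, since the extra twists and signs cancel. It fixes the loops outside $D$ and conjugates $\Pi_i$ by an element $h_i\in\pi_1(P_0)$. These are the longitudes of a Borromean braid. Modulo the third term of the lower central series they are
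\[
h_1=[g_2,g_3]^{\pm N^2},\quad h_2=[g_3,g_1]^{\pm N^2},\quad h_3=[g_1,g_2]^{\pm N^2},\quad h_4=1,
\]
with a common sign. The affine representation given by a cocycle $c$ maps $\pi_1(P_0)$ into a Heisenberg group. So $h_i$ acts trivially on $V$, and $c(h_1)=\pm N^2(k_2\beta_3-k_3\beta_2)u$, and cyclically. For $\gamma\in\Pi_i$ we have
\[
c(h_i\gamma h_i^{-1})=c(\gamma)+c(h_i)-\gamma\,c(h_i).
\]
It follows that the commutator acts on $T$ as
\[
1\pm N^2\,(k_1\,e_2\wedge e_3+k_2\,e_3\wedge e_1+k_3\,e_1\wedge e_2).
\]

The same applies to any three of the four discs. Contraction with the non-zero linear form $(k_1,\dots,k_4)$ maps $\Lambda^3\QQ^4$ onto the second exterior square of its kernel. So the four attained elements span $\Lambda^2I$. They lie in $\mathfrak g$, and therefore $I\subset\Tv$.
\end{proof}

\section{Arithmeticity}\label{sec:arith}

We use the following case of the main theorem of \cite{BM}. Let $G_1$ be a simple real algebraic group of real rank at least $2$, and let $U\neq1$ be the unipotent radical of a parabolic subgroup. Then every discrete Zariski dense subgroup of $G_1$ which contains a lattice of $U$ is a lattice in $G_1$.

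\begin{pro}[cf.\ \cite{Ve}]\label{pro:crit}
Let $E$ be a non-degenerate rational quadratic space with a lattice $E_\ZZ$, and let $\Gamma\subset\SO(E_\ZZ)$ be Zariski dense in $\SO(E)$. Suppose that all elements of $\Lambda^2I$ are attained in $\Gamma$, where $I\subset E$ is totally isotropic of dimension $3$. Then $\Gamma$ has finite index in $\SO(E_\ZZ)$.
\end{pro}

\begin{proof}
If $\dim E=6$, then $\exp\Lambda^2I$ is the unipotent radical of the stabiliser of $I$, and \cite{BM} applies. Otherwise there is, by density, an element $\gamma_0\in\Gamma$ such that $E_1=I\oplus\gamma_0I$ is non-degenerate. The group $\Gamma\cap\SO(E_1)$ contains lattices in two opposite unipotent radicals. So it is Zariski dense in $\SO(E_1)$, and by \cite{BM} it has finite index in $\SO(E_\ZZ)\cap\SO(E_1)$. Hence $e\wedge w$ is attained for all isotropic $e\in E_1$ and all $w\in E_1\cap e^\perp$. The same is true for $\gamma E_1$, for every $\gamma\in\Gamma$.

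Fix an isotropic vector $0\neq e\in E_1$. The elements $\gamma\in\Gamma$ for which $Q$ pairs $E_1$ and $\gamma E_1$ perfectly are Zariski dense. Take such a $\gamma$ and an isotropic vector $e'\in\gamma E_1\cap e^\perp$. The vectors orthogonal to both $e$ and $e'$ form subspaces of dimension at least $4$ in $E_1$ and in $\gamma E_1$. So we can choose $w$ in the first and $w'$ in the second with $Q(w,w')\neq0$. Then
\[
[e\wedge w,\ e'\wedge w']=-Q(w,w')\,e\wedge e' ,
\]
and $e\wedge e'$ commutes with both factors. Taking a commutator in $\Gamma$ shows that $e\wedge e'$ is attained. The space $\gamma E_1\cap e^\perp$ contains a hyperbolic plane, so it is spanned by isotropic vectors. Hence all of $e\wedge(\gamma E_1\cap e^\perp)$ is attained.

The spaces $\gamma E_1\cap e^\perp$ span $e^\perp$. Indeed, if a linear form $\lambda$ vanishes on all of them, then $\lambda\wedge Q(e,\cdot)$ vanishes on $\Lambda^2\gamma E_1$ for a Zariski dense set of $\gamma$. As $\Lambda^2E$ is irreducible, $\lambda$ is a multiple of $Q(e,\cdot)$.

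So all of $e\wedge e^\perp$ is attained. This is the Lie algebra of the unipotent radical of the stabiliser of $\QQ e$, and a second application of \cite{BM} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:arith}]
In all three cases $d>2$, so $G=\SO(\Tv)$ by Theorem \ref{teo:dense}. By Propositions \ref{pro:unip} and \ref{pro:crit} it remains to find nine necks in cases (1) and (2), when there are at most six $I_0^*$-fibres. Then $j$ has $b\geq d-6$ moving critical points, and $n\leq12\chi$. Since $d<10\chi$, either hypothesis forces $d>4000$. In case (1) we get $(b+2)\log(b+2)>168\chi\geq14n$. In case (2) we get $(b+2)^{1+1/W}>156\chi\geq13n$. Theorem \ref{teo:split} now gives the required deformation.
\end{proof}

\section{Mordell--Weil ranks and period maps}\label{sec:cor}

Extremal surfaces, which form the strata with $d=0$, have Mordell--Weil rank $0$. So does the very general member of the open stratum, see \cite{Co}, and the density of rank jumps there is studied by Park \cite{Pa}. Both statements extend to the strata in between.

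\begin{cor}
The very general member of every Shimada stratum has Mordell--Weil rank $0$. If $d\geq r(\chi-1)$, the members of rank at least $r$ are dense in the analytic topology.
\end{cor}

\begin{proof}
The rank is the dimension of $T\cap T^{1,1}$. At a very general point this space lies in $T_0$, and $T_0^{1,1}=0$.

For the second claim choose disjoint sets $R_1,\dots,R_r$ of $\chi-1$ moving points each, and put $w_i=\sum_{x\in R_i}\eta_x$. Then $\theta_xw_i$ is a non-zero multiple of $a_x$ for $x\in R_i$, and zero otherwise. The $a_x$ with $x\in R_i$ form a basis of $T^{0,2}$. So the vectors $(\theta_xw_1,\dots,\theta_xw_r)$ span $(T^{0,2})^r$. This condition is Zariski open in $(w_i)$, so it also holds for some real linearly independent tuple. Green's density criterion \cite[Proposition 5.20]{Vo}, applied to $T^r$, gives nearby independent rational tuples of type $(1,1)$ on nearby surfaces.
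\end{proof}

Finally we return to the uniformisation of the strata of $K3$ surfaces. Although the arithmetic groups persist, this uniformisation has almost no analogue.

\begin{cor}\label{cor:open}
If $d>0$ and the period map of $\Tv$ is open, then $\chi=2$, or $\chi=3$ and $d=1$.
\end{cor}

\begin{proof}
Let $p=\dim\Tv^{2,0}\geq1$. The period domain has dimension $pd+p(p-1)/2$, so $p=1$ and $T_0^{2,0}$ has dimension $h=\chi-2$. Suppose that $h>0$. By Lemma \ref{lem:flat} every non-zero form in $T_0^{2,0}$ vanishes to odd order at each moving point. Some form therefore vanishes to order at least $2h-1$ at one of them. Counting its zeroes gives $(2h-1)+(d-1)\leq\chi-2$, that is, $\chi+d\leq4$.
\end{proof}

\end{document}
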